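\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumitem}
\setlist[enumerate]{itemsep=0mm,label=\textit{(\alph*)}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gcl}{\mathrm{cl}^*_d}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\ex}{ex}

\title{Mixed cuts, global rigidity and globally linked pairs\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is globally rigid in $\RR^d$ if the edge lengths of a generic $d$-dimensional realization determine all distances between its vertices. A vertex pair is globally linked in $\RR^d$ if they determine the distance of that pair. We characterize both properties combinatorially, in every dimension, up to an absolute constant factor in the dimension.

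We associate to each graph $G$ a connectivity parameter $\tau(G)$, computable by maximum flows. We show that $G$ is globally rigid in $\RR^d$ if $\tau(G)\ge 34(d+1)$, while every rigid graph on at least $d+1$ vertices has $\tau(G)\ge\lfloor (d+1)/3\rfloor$. A closure operation based on the same notion of connectivity describes the globally linked pairs in the same approximate sense. It follows that a graph on at least $33(d+1)^2$ vertices that satisfies Maxwell's counting condition in dimension $70(d+1)$ is globally rigid in $\RR^d$. The key step shows that a vertex set on which the shared stress kernel has nearly minimal rank becomes affinely rigid once we halve the dimension and discard a few vertices.
\end{abstract}

\section{Introduction}

A central problem of rigidity theory is to describe, in combinatorial terms, the graphs that are globally rigid in $\RR^d$. A \emph{framework} $(G,p)$ consists of a graph $G=(V,E)$ and a map $p:V\to\RR^d$. It is \emph{generic} if the coordinates of $p$ are algebraically independent over $\QQ$. A pair $\{u,v\}$ is \emph{globally linked in $G$ in $\RR^d$} if, for each generic $(G,p)$, every framework in $\RR^d$ with the same edge lengths also has the same distance between $u$ and $v$. The graph is \emph{globally rigid in $\RR^d$} if all of its vertex pairs are globally linked.

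The planar case is now understood. Jackson and Jord\'an \cite{JJ05} characterized global rigidity in $\RR^2$, and Jord\'an and Tanigawa \cite{JT} recently characterized the globally linked pairs, confirming a conjecture of Jackson, Jord\'an and Szabadka \cite{JJS}. For general $d$ there is a linear algebraic test for global rigidity \cite{Con,GHT}, and there are algebraic sufficient conditions for global linkedness \cite{Gar,GJJ}. Combinatorial characterizations are available for special families. These include body-bar graphs \cite{JT} and the $d$-joined graphs of Garamv\"olgyi and Jord\'an \cite{GJ}, in which a nonadjacent pair is globally linked exactly when it is joined by $d+1$ internally disjoint paths.

The work \cite{GJ} leads one to ask how far connectivity governs these properties in arbitrary graphs. Globally rigid graphs on at least $d+2$ vertices are $(d+1)$-connected \cite{Hen}. In the other direction, Vill\'anyi \cite{Vil} proved that $d(d+1)$-connected graphs are globally rigid in $\RR^d$, and this bound cannot be lowered. Thus vertex connectivity locates the largest dimension in which a graph is globally rigid only between a number and its square. Sufficient conditions suited to sparser graphs, such as random and pseudorandom graphs, have been obtained from rigid partitions \cite{KLM}.

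Our aim is to show that a different notion of connectivity closes this gap, up to a constant factor, for all graphs. Call a graph \emph{$k$-tied} if the neighborhoods of any two vertices are joined by $k^2$ edge-disjoint paths, with no vertex lying on more than $k$ of them. Let $\hat G$ be the bipartite graph with two copies $v',v''$ of each $v\in V$, in which $u'v''$ is an edge if $u=v$ or $uv\in E$. Let $\tau(G)$ be the largest $k$ for which $\hat G$ is $k$-tied. We prove the following for every graph on at least $d+1$ vertices (Theorem~\ref{thm:graphs}).

\medskip
\noindent\textit{(a) If $\tau(G)\ge 34(d+1)$, then $G$ is globally rigid in $\RR^d$. If $G$ is globally rigid, or merely rigid, in $\RR^d$, then $\tau(G)\ge\lfloor(d+1)/3\rfloor$.}
\medskip

For pairs, let $\sat_k(G)$ be obtained by repeatedly adding an edge $uv$ whenever $u'$ and $v''$ lie in a common $k$-tied subgraph of the double of the current graph. We prove the following (Theorem~\ref{thm:pairs}).

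\medskip
\noindent\textit{(b) Every edge of $\sat_{34(d+1)}(G)$ is globally linked in $G$ in $\RR^d$. If $d+1\ge 16k$, then every pair that is globally linked in $G$ in $\RR^d$ is an edge of $\sat_k(G)$.}
\medskip

When $G$ has at least $33(d+1)^2$ vertices, the passage to $\hat G$ in \textit{(a)} can be omitted (Theorem~\ref{thm:large}). For such graphs, Maxwell's count in dimension $70(d+1)$ implies global rigidity in $\RR^d$ (Corollary~\ref{cor:maxwell}). So Laman's theorem, which fails for $d\ge3$, holds in every dimension once we give up a constant factor. We also find that regular expanders are globally rigid in a dimension proportional to their degree (Corollary~\ref{cor:expander}). These characterizations are not exact. The constants are not optimized, and the results are of interest mainly for large $d$.

The proofs use the shared stress kernel of Gortler, Healy and Thurston \cite{GHT}. In Section~\ref{sec:clusters} we combine it with the random ordering method of Vill\'anyi \cite{Vil}, which was developed further in \cite{JJV}. When the degrees are only linear in $d$, this method shows no more than that a typical neighborhood has rank close to the minimum in the stress kernel. The main new step (Lemmas~\ref{lem:step} and~\ref{lem:drop}) turns this approximate statement into an exact one in a lower dimension. From it we derive a structure theorem for graphs that are closed under adding globally linked pairs (Theorem~\ref{thm:structure}). Section~\ref{sec:main} contains the characterizations, and Section~\ref{sec:concluding} discusses the constants and algorithms.

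\section{Preliminaries}

Graphs are finite and simple. We write $N_G(v)$ for the set of neighbors of $v$, and $N_G[v]=N_G(v)\cup\{v\}$. We drop the subscript when the graph is clear. Throughout, $d\ge1$ is the dimension and
\[m=d+1.\]

\subsection{Mixed cuts}

Let $H$ be a graph and let $x,y$ be vertices, possibly equal. A \emph{mixed cut} for $x$ and $y$ is a pair $(S,F)$, with $S\subseteq V(H)$ and $F\subseteq E(H)$, such that $H-S-F$ has no path from $N_H(x)$ to $N_H(y)$. A single vertex counts as a path. Given such a cut, we can split $V(H)-S$ into two \emph{sides}, containing $N_H(x)-S$ and $N_H(y)-S$ respectively, so that all edges between the sides belong to $F$.

A nonempty graph $H$ is \emph{$k$-tied} if every mixed cut satisfies
\[k|S|+|F|\ge k^2 .\]
By the max-flow min-cut theorem this agrees with the definition in the introduction, where one-vertex paths may be repeated. Taking $x=y$ shows that a $k$-tied graph has minimum degree at least $k$. A $k$-tied graph is also $l$-tied for $l\le k$, and it remains $k$-tied when edges are added. Cuts that weight vertices and edges differently were applied to planar rigidity in \cite{JJ09}.

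The \emph{double} $\hat G$ and the number $\tau(G)$ were defined above; we put $\tau(G)=0$ if $\hat G$ is not $1$-tied. For $A\subseteq V$ we write $A'$ and $A''$ for its two copies. Exchanging $v'$ and $v''$ for all $v$ is an automorphism of $\hat G$. We say that $G$ is \emph{$k$-saturated} if the vertex set of each $k$-tied subgraph of $\hat G$ induces a complete bipartite subgraph of $\hat G$. Thus $\sat_k(G)$ is the smallest $k$-saturated graph on $V$ that contains $G$.

The next lemma is a mixed version of the known results on highly connected subgraphs with small boundary, see \cite{PTT}. Its proof is in Appendix~\ref{app:isolate}.

\begin{lemma}\label{lem:isolate}
Let $H$ be a nonempty graph with minimum degree at least $8k$. Then there are disjoint vertex sets $X\neq\varnothing$ and $S$ such that $H[X\cup S]$ is $k$-tied, $|S|\le 2k$, and the edges from $X$ to $V(H)-X-S$ form a graph with at most $2k^2$ edges and maximum degree less than $k$.
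\end{lemma}

\subsection{Stresses and globally linked pairs}

Let $G=(V,E)$. A symmetric $V\times V$ matrix $\Omega$ is \emph{supported on $G$} if $\Omega_{uv}=0$ for all distinct nonadjacent $u,v$. For a matrix $P\in\RR^{V\times j}$ with rows $p_v$, let $\cS(P)$ be the space of those $\Omega$ that are supported on $G$ and satisfy $\Omega P=0$. We call $P$ \emph{generic} if its entries are algebraically independent over $\QQ$. For an invertible diagonal matrix $T$ we have
\begin{equation}\label{eq:scale}
\cS(TP)=T^{-1}\cS(P)\,T^{-1}.
\end{equation}

Let $(G,p)$ be a generic framework in $\RR^d$, and let $P\in\RR^{V\times m}$ have rows $(1,p(v))$. Then $\cS(P)$ is the space of \emph{stress matrices} of $(G,p)$. Its dimension is $|E|-r_d(G)$, where $r_d$ is the rank function of the generic rigidity matroid. For suitable $T$ the matrix $TP$ is generic, so by \eqref{eq:scale} we may pass freely between generic frameworks in $\RR^d$ and generic $V\times m$ matrices.

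The graph $G$ is \emph{rigid} in $\RR^d$ if $r_d(G)$ equals the rank of the complete graph on $V$. A pair $\{u,v\}$ is \emph{linked} if $r_d(G+uv)=r_d(G)$. For a nonadjacent pair this means that a generic realization of $G+uv$ has a stress matrix with $\Omega_{uv}\neq0$. Globally linked pairs are linked, since otherwise a continuous motion changes their distance. Two frameworks are \emph{equivalent} if they have the same edge lengths.

\begin{theorem}[\cite{Con}, see also \cite{GHT}]\label{thm:connelly}
If $(G,p)$ and $(G,q)$ are equivalent frameworks in $\RR^d$ and $(G,p)$ is generic, then every stress matrix of $(G,p)$ is a stress matrix of $(G,q)$.
\end{theorem}

Following \cite[Section 2.6]{GJ}, let $\gcl(G)$ be the graph obtained by adding all pairs that are globally linked in $G$ in $\RR^d$. This operation is monotone and idempotent. We say that $G$ is \emph{globally closed in $\RR^d$} if $\gcl(G)=G$.

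\subsection{Two results on generic vectors}

We shall need Whiteley's theorem on the liftings of generic pictures. It is usually stated for rows of the form $(1,p(v))$; the form below follows by rescaling the unknowns $f(v)$.

\begin{theorem}[\cite{Whi}]\label{thm:whiteley}
Let $P\in\RR^{V\times m}$ be generic, let $\cF$ be a finite set and let $I\subseteq V\times\cF$. Consider the linear equations
\[f(v)=a_B\cdot p_v,\qquad (v,B)\in I,\]
in the unknowns $f\in\RR^V$ and $a_B\in\RR^m$, $B\in\cF$. They are independent if and only if each nonempty $I_0\subseteq I$ satisfies $|I_0|\le|V_0|+m(|\cF_0|-1)$, where $V_0$ and $\cF_0$ are the projections of $I_0$.
\end{theorem}

The second result is proved in Appendix~\ref{app:tensor}.

\begin{lemma}\label{lem:tensor}
Let $F$ be a bipartite graph with maximum degree at most $N/4$ and with at most $N^2/2$ edges. Assign generic vectors $z_a\in\RR^N$ to its vertices. Then the tensors $z_a\otimes z_b$, where $ab$ is an edge with $a$ in the first color class, are linearly independent.
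\end{lemma}

\section{Clusters of the stress kernel}\label{sec:clusters}

In this section we fix a graph $G=(V,E)$ and compare its stress kernels in different dimensions. Only the last result, Theorem~\ref{thm:structure}, is used later.

\subsection{Basic definitions}

For $P\in\RR^{V\times j}$, the \emph{shared stress kernel} is
\[K(P)=\{f\in\RR^V:\ \Omega f=0\text{ for all }\Omega\in\cS(P)\}.\]
It contains the columns of $P$. If the columns of $Q$ lie in the column space of $P$, then $K(Q)\subseteq K(P)$. By \eqref{eq:scale}, $K(TP)=TK(P)$ for invertible diagonal $T$.

For $X\subseteq V$, write $K(P)|_X\subseteq\RR^X$ for the space of restrictions to $X$. Near a generic $P$, the spaces $\cS(P)$, $K(P)$ and $K(P)|_X$ have bases given by rational functions of $P$ with rational coefficients. In particular they vary smoothly, and
\[\rho_j(X)=\dim K(P)|_X\]
is the same for all generic $P\in\RR^{V\times j}$. The function $\rho_j$ is the rank function of a matroid on $V$ in which any $j$ vertices are independent. Appending a generic column to $P$ shows that $\rho_{j+1}(X)\ge\rho_j(X)$, and that
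\begin{equation}\label{eq:increase}
\rho_{j+1}(X)\ge\rho_j(X)+1\qquad\text{whenever }\rho_j(X)<|X|.
\end{equation}

We call $X$ a \emph{cluster} if $\rho_m(X)\le m$. Equivalently, for generic $P\in\RR^{V\times m}$, each $f\in K(P)$ has the form $f(v)=a\cdot p_v$ on $X$, for some $a\in\RR^m$. This is a local version of affine rigidity \cite{GGLT}. Subsets of clusters are clusters, and so is the union of two clusters with at least $m$ common vertices. For $B\subseteq V$ we put
\[B^*=\{v\in V:\ B\subseteq N[v]\}.\]

The next lemma extends the trilateration lemma of \cite{GJ} from cliques to clusters. It is close to the results of \cite{Gar,GJJ} on stress-linked pairs.

\begin{lemma}\label{lem:trilateration}
If $B$ is a cluster and $|N[v]\cap B|\ge m$, then $\{v,w\}$ is globally linked in $G$ in $\RR^d$ for every $w\in B-v$. In particular, if $G$ is globally closed in $\RR^d$, then $v\in B^*$.
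\end{lemma}
\begin{proof}
Let $(G,p)$ be generic, let $(G,q)$ be equivalent to it, and let $P$ have rows $(1,p(w))$. With $g(w)=\|q(w)\|^2-\|p(w)\|^2$, define
\begin{align*}
\Delta(u,w)&=\|q(u)-q(w)\|^2-\|p(u)-p(w)\|^2\\
&=g(u)+g(w)-2q(u)\cdot q(w)+2p(u)\cdot p(w).
\end{align*}
The constants and the coordinates of $p$ lie in $K(P)$, and so do the coordinates of $q$, by Theorem~\ref{thm:connelly}. Let $\Omega\in\cS(P)$. Since $\Delta(u,w)=0$ for $w\in N[u]$, we have
\[0=\sum_w\Omega_{uw}\Delta(u,w)=(\Omega g)(u)\]
for each $u$. Hence $g\in K(P)$, and therefore $\Delta(v,\cdot)\in K(P)$. On $B$ this function is an affine function of $p(w)$. It vanishes at $d+1$ affinely independent points, so it vanishes on $B$.
\end{proof}

The following lemma uses the stresses of complete bipartite graphs found by Bolker and Roth \cite{BR}.

\begin{lemma}\label{lem:dual}
If $|B|>m$, then $B^*$ is a cluster. Suppose in addition that $G$ is globally closed in $\RR^d$, that $B$ is a maximal cluster, and that $|B^*|>m$. Then $B^*$ is a maximal cluster and $B^{**}=B$.
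\end{lemma}
\begin{proof}
Let $P\in\RR^{V\times m}$ be generic. Take sets $A_0\subseteq B^*$ and $B_0\subseteq B$ of size $m+1$, and let $\lambda,\mu\in\RR^V$ be nonzero dependencies of the rows of $P$ with supports $A_0$ and $B_0$. Then $\lambda\mu^T+\mu\lambda^T\in\cS(P)$, so each $f\in K(P)$ satisfies
\[(\mu\cdot f)\lambda+(\lambda\cdot f)\mu=0 .\]
Whether or not $\lambda$ and $\mu$ are proportional, this gives $\lambda\cdot f=0$. As $A_0$ was arbitrary, $B^*$ is a cluster.

For the second part, let $A\supseteq B^*$ be a cluster. Each $b\in B$ has $|N[b]\cap A|\ge m$, so $A\subseteq N[b]$ by Lemma~\ref{lem:trilateration}. Thus $A=B^*$. Finally, $B^{**}$ is a cluster containing $B$.
\end{proof}

\begin{lemma}\label{lem:overlap}
Distinct maximal clusters $B_1,\dots,B_t$, $t\ge1$, satisfy
\[\sum_i|B_i|-\Big|\bigcup_iB_i\Big|\le m(t-1).\]
\end{lemma}
\begin{proof}
Otherwise the set of all pairs $(v,B_i)$ with $v\in B_i$ violates the count in Theorem~\ref{thm:whiteley}. Let $I_0$ be a minimal violating subset. Then $|\cF_0|\ge2$. Removing one element of $I_0$ leaves at least $|V_0|+m(|\cF_0|-1)$ independent equations in $|V_0|+m|\cF_0|$ unknowns. So the only solutions are those in which all $a_B$, $B\in\cF_0$, are equal. Each $f\in K(P)$ gives a solution. Hence the union of the members of $\cF_0$ is a cluster, contrary to maximality.
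\end{proof}

\subsection{Lowering the dimension}

We now determine what happens when equality holds in \eqref{eq:increase}. The idea of examining a dimension in which the growth is minimal is familiar from the study of contact loci of secant varieties \cite{CC}. Here the invariance under diagonal scaling gives a combinatorial conclusion.

\begin{lemma}\label{lem:step}
Suppose that $\rho_{j+1}(X)=\rho_j(X)+1<|X|$. Then there is a set $Z\subseteq X$ of size $\rho_j(X)-j$ such that $\rho_j(X-Z)=j<|X-Z|$.
\end{lemma}
\begin{proof}
Fix a generic $P\in\RR^{V\times j}$, and write $L(Q)=K(Q)|_X$. For $q\in\RR^V$, let $\bar q$ be the class of $q|_X$ in the quotient $\RR^X/L(P)$. This quotient has dimension at least two.

Fix $f\in L(P)$. For $Q\in\RR^{V\times j}$, choose a smooth curve $f(s)\in L(P+sQ)$ with $f(0)=f$, and let $D(Q)$ be the class of $f'(0)$ in $\RR^X/L(P)$. Since $L$ is a smooth map to a Grassmannian near $P$, the class $D(Q)$ does not depend on the curve and is linear in $Q$.

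Let $D_i(q)$ be the value of $D$ on the matrix whose $i$-th column is $q$ and whose other columns are zero. If the matrix $[P\ q]$ is generic, then the hypothesis gives
\[L([P\ q])=L(P)+\RR\, q|_X .\]
Adding $sq$ to a column of $P$ keeps all columns in the column space of $[P\ q]$. So the curve $f(s)$ stays in $L(P)+\RR\,q|_X$, and $D_i(q)\wedge\bar q=0$. Such vectors $q$ are dense, so this identity holds for all $q$. Polarizing, we get
\[D_i(q)\wedge\bar r+D_i(r)\wedge\bar q=0\qquad\text{for all }q,r.\]
As the quotient has dimension at least two, $\bar q=0$ implies $D_i(q)=0$. Thus $D_i$ induces an endomorphism of the quotient for which every nonzero vector is an eigenvector. It follows that $D_i(q)=c_i\bar q$ for some scalar $c_i$. Let $c=(c_1,\dots,c_j)$.

Now fix $v\in X$, and let $e_v$ be the corresponding unit vector. Let $Q$ agree with $P$ in row $v$ and be zero elsewhere. By what we have just shown, $D(Q)=(c\cdot p_v)\,\bar e_v$. On the other hand, $P+sQ=T_sP$, where $T_s$ multiplies row $v$ by $1+s$. So we may take $f(s)=T_sf$, which gives $D(Q)=f(v)\,\bar e_v$. Therefore
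\[f(v)=c\cdot p_v\qquad\text{for every }v\in X\text{ with }\bar e_v\ne0 .\]

Let $Z=\{v\in X:\bar e_v=0\}$. This set does not depend on $f$, so we have proved that $\rho_j(X-Z)=\min(j,|X-Z|)$. Since $L(P)$ contains $\RR^Z$, we also have $\rho_j(X)=|Z|+\rho_j(X-Z)$. As $\rho_j(X)<|X|$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:drop}
Suppose that $|X|\ge3m$ and $\rho_{2m}(X)=2m+e$ with $e<m$. Then we can obtain a cluster by deleting at most $e$ vertices from $X$.
\end{lemma}
\begin{proof}
We have $\rho_{2m}(X)<|X|$, so by \eqref{eq:increase} the sequence $\rho_m(X),\dots,\rho_{2m}(X)$ is strictly increasing. In $m$ steps it grows by at most $m+e<2m$. Hence it grows by exactly one from $j$ to $j+1$, for some $j$ with $m\le j<2m$. Let $Z$ be given by Lemma~\ref{lem:step}. By \eqref{eq:increase},
\[|Z|=\rho_j(X)-j\le\rho_{2m}(X)-2m=e.\]
Applying \eqref{eq:increase} to $X-Z$ gives $\rho_m(X-Z)\le m$.
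\end{proof}

\subsection{Globally closed graphs}

Given a linear order of $V$, let $N^-[v]$ consist of $v$ and its earlier neighbors. The next inequality plays the role that rank contributions play in \cite{Vil,JJV}.

\begin{lemma}\label{lem:order}
If $|V|\ge j\ge2$, then every linear order of $V$ satisfies $\sum_v\rho_j(N^-[v])<j|V|$.
\end{lemma}
\begin{proof}
Let $P\in\RR^{V\times j}$ be generic. The matrices supported on $G$ form a space of dimension $\sum_v|N^-[v]|$. The map $\Omega\mapsto\Omega P$ from this space to $\RR^{V\times j}$ is not surjective, because $P^T\Omega P$ is symmetric. Hence
\[\dim\cS(P)>\sum_v|N^-[v]|-j|V| .\]
If all rows of $\Omega\in\cS(P)$ after row $v$ are zero, then by symmetry row $v$ is supported on $N^-[v]$. It is also orthogonal to $K(P)$. So it lies in a fixed space of dimension $|N^-[v]|-\rho_j(N^-[v])$. Filtering $\cS(P)$ by the last nonzero row, we obtain
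\[\dim\cS(P)\le\sum_v\big(|N^-[v]|-\rho_j(N^-[v])\big).\]
The two inequalities give the result.
\end{proof}

We can now show that a globally closed graph of large minimum degree contains a clique or a complete bipartite piece that is only weakly attached to the rest.

\begin{theorem}\label{thm:structure}
Let $G=(V,E)$ be a nonempty graph that is globally closed in $\RR^d$, and suppose that $|N[v]|\ge30m$ for all $v\in V$. Then there are sets $A,B\subseteq V$, possibly equal, each with more than $29m$ vertices, such that
\begin{enumerate}
\item $A=B^*$ and $B=A^*$;
\item $|N[v]\cap B|<m$ for $v\notin A$, and $|N[v]\cap A|<m$ for $v\notin B$;
\item $\displaystyle\sum_{v\in A}\min\big(m,|N[v]-B|\big)+\sum_{v\in B}\min\big(m,|N[v]-A|\big)<32m^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\rho=\rho_{2m}$. For $v\in V$ let
\[\ex(v)=\rho(N[v])-2m\ge0,\qquad h(v)=\min(m,\ex(v)).\]
Call $v$ \emph{good} if $\ex(v)<m$, and \emph{bad} otherwise. Let $\cB$ be the family of maximal clusters with more than $29m$ vertices, and let $t=|\cB|$. By Lemmas~\ref{lem:drop} and~\ref{lem:trilateration}, each good vertex $v$ has a cluster $C_v\in\cB$ with
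\begin{equation}\label{eq:good}
C_v\subseteq N[v],\qquad |N[v]-C_v|\le h(v).
\end{equation}

We first show that
\begin{equation}\label{eq:total}
\sum_{v\in V}h(v)<12m^2t .
\end{equation}
Choose $2m$ vertices from each member of $\cB$, and let $T$ be the set of all chosen vertices. Order $V$ uniformly at random, and then move $T$ to the front. We claim that
\begin{equation}\label{eq:gain}
\mathbb E\,\rho(N^-[v])\ge2m+\tfrac25h(v)\qquad\text{for }v\notin T.
\end{equation}

Suppose that $v$ is good. The set $Y_0=\{v\}\cup(N[v]\cap T)$ contains $2m$ vertices of $C_v$, so $\rho(Y_0)\ge2m$. Let $Y_1$ and $Y_2$ be the sets of neighbors of $v$ outside $T$ that come before and after $v$, respectively. They have the same distribution, and by submodularity
\[\rho(Y_0\cup Y_1)+\rho(Y_0\cup Y_2)\ge\rho(N[v])+\rho(Y_0)\ge4m+h(v).\]
Since $N^-[v]=Y_0\cup Y_1$, this proves \eqref{eq:gain}.

Suppose that $v$ is bad. Moving $T$ to the front can only enlarge $N^-[v]$, so we may use the original uniform order. With $\nu=|N[v]|$, the size of $N^-[v]$ is uniform on $\{1,\dots,\nu\}$. Let $\gamma(i)$ be the expected rank of $N^-[v]$ given that its size is $i$. By submodularity $\gamma$ is concave. Also $\gamma(i)=i$ for $i\le2m$, and $\gamma(\nu)\ge3m$. Hence $\gamma(i)\ge2m+m(i-2m)/(\nu-2m)$ for $i\ge2m$, and
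\[\frac1\nu\sum_{i=1}^\nu\gamma(i)\ \ge\ 2m-\frac1\nu\binom{2m}2+\frac{m(\nu-2m+1)}{2\nu}\ \ge\ 2m+\frac m2-\frac{3m^2}\nu .\]
As $\nu\ge30m$, we obtain \eqref{eq:gain} again.

Lemma~\ref{lem:order} and \eqref{eq:gain} give $\frac25\sum_{v\notin T}h(v)<2m|T|$. Thus $\sum_vh(v)<6m|T|\le12m^2t$, which is \eqref{eq:total}. In particular $t\ge1$.

Next we bound the overlaps. Let $\cF=\cB\cup\{B^*:B\in\cB\}$, and let $\mu(v)$ be the number of members of $\cF$ that contain $v$. By Lemma~\ref{lem:dual}, each member of $\cF$ is a maximal cluster or has at most $m$ vertices. So Lemma~\ref{lem:overlap} gives $\sum_v\max(\mu(v)-1,0)\le m|\cF|\le2mt$, and hence
\begin{equation}\label{eq:mult}
\sum_{v:\ \mu(v)\ge2}\mu(v)\le4mt .
\end{equation}

For $B\in\cB$ define
\[w(B)=\sum_{v\in B}\min\big(m,|N[v]-B^*|\big).\]
If $v\in B$ and $\mu(v)=1$, then the term of $v$ is at most $h(v)$. This is clear if $v$ is bad. If $v$ is good, then $v\in C_v^*\in\cF$, so $C_v^*=B$. Therefore $C_v\subseteq B^*$, and \eqref{eq:good} applies. All other terms are at most $m$. By \eqref{eq:total} and \eqref{eq:mult},
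\[\sum_{B\in\cB}w(B)<16m^2t .\]

If $B^*\notin\cB$, then $|B^*|\le29m$ by Lemma~\ref{lem:dual}, so $w(B)=m|B|>29m^2$. Hence the family $\{B\in\cB:B^*\in\cB\}$ is nonempty, and the average of $w$ on it is less than $16m^2$. By Lemma~\ref{lem:dual}, the map $B\mapsto B^*$ is an involution of this family. So some member $B$ has $w(B)+w(B^*)<32m^2$. With $A=B^*$ we obtain \textit{(a)} and \textit{(c)}, and \textit{(b)} follows from Lemma~\ref{lem:trilateration}.
\end{proof}

\section{Mixed connectivity and globally linked pairs}\label{sec:main}

\subsection{Globally linked pairs}

We start with the two implications that make up our description of globally linked pairs.

\begin{lemma}\label{lem:tiedlinked}
Let $H$ be a $34m$-tied subgraph of $\hat G$, and let $u,v$ be distinct vertices of $G$ with $u',v''\in V(H)$. Then $\{u,v\}$ is globally linked in $G$ in $\RR^d$.
\end{lemma}
\begin{proof}
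Let $k=34m$. Global linkedness passes from subgraphs to $G$, so we may assume that every vertex of $G$ has a copy in $H$. We may then replace $G$ by $\gcl(G)$. Since $H$ has minimum degree at least $k$, Theorem~\ref{thm:structure} applies. Let $A,B$ be the sets it provides, and let $X=A'\cup B''$.

In $\hat G$, let $S$ be the set of vertices of $X$ with at least $m$ neighbors outside $X$, and let $F$ be the set of edges from $X-S$ to the complement of $X$. Part \textit{(c)} of the theorem says that $m|S|+|F|<32m^2$. As $|X|>58m$, there is a vertex $x\in X-S$. Exchanging the roles of $A$ and $B$ if necessary, we may assume that $x\in V(H)$.

Suppose that some $y\in V(H)$ lies outside $X$. By part \textit{(b)}, it has fewer than $m$ neighbors in $X$. Let
\[S_1=S\cup(N(x)-X)\cup(N(y)\cap X).\]
Then $(S_1,F)$ is a mixed cut for $x$ and $y$ in $\hat G$, so its restriction is one in $H$. But
\[k|S_1|+|F|\le2mk+\frac km\big(m|S|+|F|\big)<34mk=k^2,\]
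a contradiction. Thus $V(H)\subseteq X$. So $u\in A$ and $v\in B$, and $uv$ is an edge of the globally closed graph.
\end{proof}

\begin{lemma}\label{lem:saturated}
If $G$ is $k$-saturated and $m\ge16k$, then no nonadjacent pair is linked in $G$ in $\RR^d$.
\end{lemma}
\begin{proof}
Suppose that the nonadjacent pair $\{u,v\}$ is linked. For generic $P\in\RR^{V\times m}$ there is a matrix $\Omega$, supported on $G+uv$, with $\Omega P=0$ and $\Omega_{uv}\ne0$. For $w\in V$, let $z_{w'}$ consist of the first $8k$ coordinates of $p_w$, and let $z_{w''}$ consist of the next $8k$. This assigns generic vectors of $\RR^{8k}$ to the vertices of $\hat G$.

Let $D=\{u'v'',v'u''\}$. Call a weighting $\omega$ of the edges of $\hat G+D$ \emph{balanced} if $\sum_b\omega_{ab}z_b=0$ at each vertex $a$. The entries of $\Omega$ form a balanced weighting that is nonzero on $D$. We obtain a contradiction by proving the following, by induction on $|W|$: a balanced weighting that is supported on edges inside a set $W\subseteq V(\hat G)$ vanishes on $D$. This is trivial for $W=\varnothing$.

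Suppose that some vertex has degree less than $8k$ in $\hat G[W]$. It has degree at most $8k$ after adding $D$, so $\omega$ vanishes on its edges and we can delete it from $W$. Otherwise let $X$ and $S$ be given by Lemma~\ref{lem:isolate}, applied to $\hat G[W]$. As $G$ is $k$-saturated, $X\cup S$ induces a complete bipartite subgraph of $\hat G$. In particular it spans no edge of $D$. Let $F$ be the set of edges of $\hat G+D$ from $X$ to $W-X-S$. It has at most $2k^2+2$ edges and maximum degree at most $k$.

In what follows, $a$ denotes a vertex of $V'$ and $b$ a vertex of $V''$. Let $U_1$ and $U_2$ be the spans of the vectors assigned to $S\cap V'$ and $S\cap V''$. Balance at the vertices of $X$ gives
\[\sum_{a\in X}\sum_b\omega_{ab}\,z_a\otimes z_b-\sum_{b\in X}\sum_a\omega_{ab}\,z_a\otimes z_b=0 .\]
The edges inside $X$ cancel. For $i=1,2$, choose a surjective linear map $\pi_i:\RR^{8k}\to\RR^{6k}$ that vanishes on $U_i$ and is defined over the field generated by the coordinates of the vectors assigned to $S$. Applying $\pi_1\otimes\pi_2$ removes the edges from $X$ to $S$, and leaves
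\[\sum_{ab\in F}\pm\,\omega_{ab}\,\pi_1(z_a)\otimes\pi_2(z_b)=0 .\]
The projected vectors appearing here are generic. By Lemma~\ref{lem:tensor} with $N=6k$, the weighting $\omega$ vanishes on $F$.

Let $\alpha$ be the restriction of $\omega$ to the edges that meet $X$. It is supported inside $X\cup S$ and is balanced at each vertex of $X$. Hence the tensor $R=\sum\alpha_{ab}\,z_a\otimes z_b$ satisfies
\[R=\sum_{a\in S}z_a\otimes\Big(\sum_b\alpha_{ab}z_b\Big)=\sum_{b\in S}\Big(\sum_a\alpha_{ab}z_a\Big)\otimes z_b ,\]
so $R\in U_1\otimes U_2$. Write $R=\sum_{a,b\in S}\beta_{ab}\,z_a\otimes z_b$. All these pairs $ab$ are edges of $\hat G$. The vectors assigned to $S$ are linearly independent, so $\alpha$ and $\beta$ have the same resultant at each vertex of $S$. Therefore $\omega-\alpha+\beta$ is balanced. It is supported inside $W-X$ and agrees with $\omega$ on $D$, so the induction hypothesis completes the proof.
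\end{proof}

\begin{theorem}\label{theorem:pairs}\label{thm:pairs}
Let $G$ be a graph and let $u,v$ be distinct vertices.
\begin{enumerate}
\item If $uv$ is an edge of $\sat_{34(d+1)}(G)$, then $\{u,v\}$ is globally linked in $G$ in $\RR^d$.
\item If $d+1\ge16k$ and $\{u,v\}$ is globally linked, or merely linked, in $G$ in $\RR^d$, then $uv$ is an edge of $\sat_k(G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:tiedlinked} and the idempotence of $\gcl$, the graph $\gcl(G)$ is $34m$-saturated. This gives \textit{(a)}. For \textit{(b)}, note that the pair is also linked in $\sat_k(G)$, and apply Lemma~\ref{lem:saturated}.
\end{proof}

\subsection{Globally rigid graphs}

For global rigidity there is no need to iterate: a single connectivity test suffices.

\begin{theorem}\label{thm:graphs}
Let $G=(V,E)$ be a graph on at least $d+1$ vertices.
\begin{enumerate}
\item If $\tau(G)\ge34(d+1)$, then $G$ is globally rigid in $\RR^d$.
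\item If $G$ is rigid in $\RR^d$, then $\tau(G)\ge\lfloor(d+1)/3\rfloor$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part \textit{(a)} is Lemma~\ref{lem:tiedlinked} with $H=\hat G$. For \textit{(b)}, let $k=\lfloor m/3\rfloor$, which we may assume to be positive, and let $P\in\RR^{V\times m}$ be generic. On the matrices supported on $G$, the map $\Omega\mapsto\Omega P$ has rank $|V|+r_d(G)$. Since $G$ is rigid, its image is the same as for the complete graph. By duality, if vectors $t_v\in\RR^m$ satisfy
\begin{equation}\label{eq:flex}
t_u\cdot p_v+p_u\cdot t_v=0
\end{equation}
whenever $u\in N[v]$, then they satisfy \eqref{eq:flex} for all $u,v\in V$.

Suppose that $\hat G$ has a mixed cut $(S,F)$ for $x$ and $y$ with $|S|<k$ and $|F|<k^2$. Let $S_0\subseteq V$ consist of the vertices with a copy in $S$. Let $X$ and $Y$ be the sides of the cut that belong to $x$ and $y$, with both copies of $S_0$ removed. As $G$ is rigid, $\hat G$ has minimum degree at least $m\ge3k$. So every vertex has more than $2k$ neighbors in $X\cup Y$.

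We claim that $X$ has at least $k$ vertices in one color class and $Y$ has at least $2k$ in the other. This is clear if $x$ and $y$ lie in different classes. If they lie in the same class, choose a neighbor of $x$ in $X$ that meets fewer than $k$ edges of $F$. It has more than $k$ neighbors in $X$, which proves the claim. By symmetry, we may thus assume that there are disjoint sets $U_1,U_2\subseteq V$ of size $k$ with $U_1'\subseteq X$ and $U_2''\subseteq Y$.

The vectors $p_v$ with $v\in S_0\cup U_1\cup U_2$ are linearly independent, so they have a dual system $p_v^*$. Consider the matrices
\[Z=\sum_{u\in U_1,\ v\in U_2}\zeta_{uv}\,p_v^*(p_u^*)^T .\]
They satisfy $Zp_s=Z^Tp_s=0$ for $s\in S_0$. Since $|F|<k^2$, we can choose $\zeta\ne0$ so that $p_v^TZp_u=0$ for every edge $u'v''\in F$. Let $\chi$ be the indicator function of $X$, and put
\[t_v=\chi(v')\,Zp_v-\chi(v'')\,Z^Tp_v .\]
Then
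\[t_u\cdot p_v+p_u\cdot t_v=\big(\chi(u')-\chi(v'')\big)\,p_v^TZp_u+\big(\chi(v')-\chi(u'')\big)\,p_u^TZp_v .\]
If $u\in N[v]$, then the first term vanishes: either $u$ or $v$ is in $S_0$, or $u'$ and $v''$ are on the same side, or $u'v''\in F$. The second term vanishes for the same reason. But for $u\in U_1$ and $v\in U_2$ the expression equals $\zeta_{uv}$, which is not always zero. This contradicts \eqref{eq:flex}.
\end{proof}

In particular, if $G$ is connected and not complete, then the largest $d\ge0$ for which $G$ is globally rigid in $\RR^d$ satisfies
\[\lfloor\tau(G)/34\rfloor\le d+1\le3\tau(G)+2,\]
with the convention that every graph is globally rigid in $\RR^0$.

We cannot simply replace $\hat G$ by $G$. The graph $K_{a,a}$ is $a$-tied, but for $a\ge2$ it is not rigid in $\RR^d$ when $2a<\binom{d+2}2$, see \cite{BR}. The next theorem shows that all exceptions resemble this one.

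\begin{theorem}\label{thm:large}
Let $G=(V,E)$ be $35(d+1)$-tied. Then either $G$ is globally rigid in $\RR^d$, or it has fewer than $33(d+1)^2$ vertices and can be made bipartite by deleting at most $d$ vertices and fewer than $16(d+1)^2$ edges.
\end{theorem}
\begin{proof}
Let $k=35m$. We may replace $G$ by $\gcl(G)$. Let $A,B$ be given by Theorem~\ref{thm:structure}, and let $X=A\cup B$. Let $S$ be the set of vertices of $X$ with at least $m$ neighbors outside $X$, and let $F$ be the set of edges from $X-S$ to $V-X$. By part \textit{(c)} of the theorem, $m|S|+|F|<32m^2$. The two sums in \textit{(c)} have more than $58m$ terms in total, so some term is less than $m$. Hence there is a vertex $x\in X-S$.

By part \textit{(b)}, a vertex $y\notin X$ would have fewer than $2m$ neighbors in $X$. As in Lemma~\ref{lem:tiedlinked}, we would get a mixed cut $(S_1,F)$ for $x$ and $y$ with $k|S_1|+|F|<3mk+32mk=k^2$. Thus $V=A\cup B$.

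If $A=B$, then $G$ is complete and we are done. Otherwise we may assume that there is a vertex $b\in B-A$. Then $A\cap B\subseteq N[b]\cap B$, so $|A\cap B|<m$ by \textit{(b)}. For $v\in A-B$, the set $N[v]-B$ lies in $N[v]\cap A$ and thus has fewer than $m$ elements. The same holds with $A$ and $B$ exchanged. If $e$ denotes the total number of edges inside $A-B$ and inside $B-A$, then \textit{(c)} gives
\[|A-B|+|B-A|+2e<32m^2 .\]
Hence $|V|<33m^2$ and $e<16m^2$. Deleting $A\cap B$ and these $e$ edges leaves a bipartite graph.
\end{proof}

\subsection{Examples}

Every $k^2$-connected graph is $k$-tied. So Theorem~\ref{thm:large} contains Vill\'anyi's theorem, apart from the value of the constant. It also applies to graphs whose degrees are only linear in $d$, and we give two such applications.

A graph on $n\ge D+1$ vertices satisfies \emph{Maxwell's condition in dimension $D$} if it has a spanning subgraph with $Dn-\binom{D+1}2$ edges in which each set $X$ of at least $D$ vertices spans at most $D|X|-\binom{D+1}2$ edges. This is necessary for rigidity in $\RR^D$. It is sufficient for $D\le2$, but not for $D\ge3$.

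\begin{corollary}\label{cor:maxwell}
If $G$ has at least $33(d+1)^2$ vertices and satisfies Maxwell's condition in some dimension $D\ge70(d+1)$, then $G$ is globally rigid in $\RR^d$.
\end{corollary}
\begin{proof}
Let $H$ be the spanning subgraph in the definition and let $k=35m$. By Theorem~\ref{thm:large}, it is enough to show that $H$ is $k$-tied. The counts imply that $H$ has minimum degree at least $D$. So each side of a mixed cut $(S,F)$, together with $S$, has at least $D$ vertices. Counting the edges in these two sets, we get
\[Dn-\binom{D+1}2\le D(n+|S|)-2\binom{D+1}2+|F| .\]
Therefore $k|S|+|F|\ge\frac kD\big(D|S|+|F|\big)\ge k(D+1)/2\ge k^2$.
\end{proof}

The second application may be compared with the results of \cite{KLM} on pseudorandom graphs. It needs only a constant spectral gap, and nothing about the number of vertices.

\begin{corollary}\label{cor:expander}
Let $G$ be an $r$-regular graph in which all adjacency eigenvalues but one have absolute value at most $r/2$. If $r\ge170(d+1)$, then $G$ is globally rigid in $\RR^d$.
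\end{corollary}
\begin{proof}
Let $k=34m\le r/5$, and let $H$ be obtained from $\hat G$ by deleting the edges $v'v''$. This graph is $r$-regular, and its second eigenvalue is at most $r/2$. By the standard spectral bound on edge expansion, each set $Z$ containing at most half of its vertices sends at least $r|Z|/4$ edges to its complement.

Suppose that $H$ has a mixed cut with $k|S|+|F|<k^2$, and let $Z$ be the smaller side. Then $|Z|>r-k$, so
\[r(r-k)/4<r|S|+|F|<rk ,\]
contrary to $k\le r/5$. Thus $H$, and hence $\hat G$, is $k$-tied, and Theorem~\ref{thm:graphs} applies.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{The constants}

We do not know the best factor in Corollary~\ref{cor:maxwell}. It cannot be less than two. Indeed, for odd $D$, take two large minimally rigid graphs in $\RR^D$ and glue them along an independent set of $(D+1)/2$ vertices. The result satisfies Maxwell's condition in dimension $D$, but it has a separator of size $(D+1)/2$. This suggests the following.

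\begin{conjecture}
For every $d\ge1$, each sufficiently large graph that satisfies Maxwell's condition in dimension $2d$ is rigid in $\RR^d$.
\end{conjecture}

\subsection{Algorithmic aspects}

For given $k$, one maximum flow computation for each pair of vertices decides whether a graph is $k$-tied. So $\tau(G)$ can be computed in polynomial time. By Theorem~\ref{thm:graphs}, this gives a deterministic constant-factor approximation of the largest dimension in which a graph is rigid or globally rigid.

There is a similar algorithm for pairs. The proof of Lemma~\ref{lem:isolate} finds $X$ and $S$ by repeated minimum cut computations. Start with $W=V(\hat G)$. While $W$ is nonempty, delete from it a vertex of degree less than $8k$ in $\hat G[W]$ if there is one, and otherwise find $X$ and $S$. If $X\cup S$ induces a complete bipartite graph, delete $X$ from $W$. If it does not, add the missing edges to $G$ and start again.

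The procedure ends with a graph $G^+$ between $G$ and $\sat_k(G)$. The proof of Lemma~\ref{lem:saturated} applies to $G^+$, since it needs only the sets found in the last run. With $k=34(d+1)$, every edge of $G^+$ is therefore globally linked in $G$ in $\RR^d$, and no nonedge of $G^+$ is even linked in $G$ in $\RR^{544(d+1)}$. The running time is polynomial in $|V|$ and does not depend on $d$.

\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}

\subsection{Proof of Lemma~\ref{lem:isolate}}\label{app:isolate}

For $X\subseteq V(H)$ let
\[\partial(X)=\sum_{y\notin X}\min\big(k,|N(y)\cap X|\big).\]
Call $X$ \emph{admissible} if $|X|\ge3k$ and $\partial(X)\le2k^2$. The set $V(H)$ is admissible. Choose an inclusion-wise minimal admissible set $X$. Let $S$ consist of the vertices outside $X$ with at least $k$ neighbors in $X$, and let $F$ be the set of edges from $X$ to $V(H)-X-S$. Then
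\[k|S|+|F|=\partial(X)\le2k^2,\]
and each vertex outside $X$ meets fewer than $k$ edges of $F$.

As $|X|\ge3k$, some vertex of $X$ meets fewer than $k$ edges of $F$. It has more than $5k$ neighbors in $X$, so $|X|>5k$. If some $x\in X$ met at least $k$ edges of $F$, then $\partial(X-x)\le\partial(X)$, and $X-x$ would be admissible. So every vertex of $X$ meets fewer than $k$ edges of $F$, and thus has more than $5k$ neighbors in $X$.

It remains to show that $H[X\cup S]$ is $k$-tied. Suppose that it has a mixed cut $(S_1,F_1)$ for $y_1$ and $y_2$ with $k|S_1|+|F_1|<k^2$. Let $Z_1,Z_2$ be its sides, and put $X_i=X\cap Z_i$. The vertex $y_i$ has at least $k$ neighbors in $X$, and they all lie in $S_1\cup X_i$. Since $k|S_1|+|F_1|<k^2$, one of them lies in $X_i$ and has fewer than $k$ neighbors in $Z_{3-i}$. It has fewer than $k$ neighbors in $S_1$ as well, so $|X_i|>3k$. In particular, both $X_1$ and $X_2$ are proper subsets of $X$.

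We estimate $\partial(X_1)+\partial(X_2)$. The vertices outside $X\cup S$ contribute at most $|F|$ in total, and each vertex of $S_1$ contributes at most $2k$. A vertex of $Z_i$ contributes to $\partial(X_{3-i})$ at most the number of its edges in $F_1$. It contributes to $\partial(X_i)$ only if it is in $S$, and then at most $k$. Hence
\[\partial(X_1)+\partial(X_2)\le|F|+2k|S_1|+2|F_1|+k|S|<4k^2 .\]
So $X_1$ or $X_2$ is admissible, contrary to the choice of $X$.\qed

\subsection{Proof of Lemma~\ref{lem:tensor}}\label{app:tensor}

Let $X$ and $Y$ be the matrices whose rows are the vectors assigned to the two color classes. A dependency is a nonzero matrix $\omega$, supported on the edges of $F$, with $X^T\omega Y=0$. We count dimensions separately for each rank $r\ge1$ of $\omega$. Put $s=\min(r,N)$.

A matrix of rank $r$ is determined by the $r$ rows and $r$ columns through a nonsingular $r\times r$ submatrix. Each row and column of $\omega$ has at most $N/4$ positions that may be nonzero. So the possible matrices $\omega$ of rank $r$ form a semialgebraic set of dimension at most
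\[\min(rN/2,\,N^2/2)=sN/2 .\]

Fix such a matrix and write $\omega=LR^T$, where $L$ and $R$ have $r$ columns and rank $r$. The map $(X,Y)\mapsto(X_1,Y_1)=(L^TX,R^TY)$ is a linear surjection onto the pairs of $r\times N$ matrices, and our condition becomes $X_1^TY_1=0$. The matrices $X_1$ of rank $i\le s$ have codimension $(r-i)(N-i)$, and each of them imposes $iN$ independent linear conditions on $Y_1$. So the solutions $(X,Y)$ have codimension at least
\[\min_{0\le i\le s}\big((s-i)(N-i)+iN\big)\ge sN-s^2/4\ge3sN/4 .\]

This exceeds $sN/2$. Hence the pairs $(X,Y)$ that admit a dependency form a set with empty interior. That set is cut out by minors with rational coefficients, so it contains no generic point.\qed

\end{document}
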